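\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{algo}{Algorithm}

\newcommand{\Ga}{\mathrm{Ga}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title{On Exact and Optimal Data Augmentation for Models Involving Reciprocal Gamma Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an exact data augmentation for shape parameters whose full conditional densities contain a power $1/\{\Gamma(\xi)\}^m$ of the reciprocal gamma function. The representation of Hamura, Irie and Sugasawa (2023) needs an integer $m$, uses $m-1$ latent variables, and leaves a remainder that calls for a Metropolis-Hastings step. Ours holds for every real $m>0$, has no remainder, and reduces to one scalar latent variable, which can be simulated exactly in expected time bounded uniformly in $m$ and $\xi$. For the shape update in gamma and Student's $t$ models, we determine the worst-case convergence rate exactly. It is always below $8/9$, and it is at most $1/2$ when the shape of the gamma prior is at least one. No augmentation with gamma full conditionals has a smaller worst-case rate.
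\end{abstract}

\section{Introduction}
Shape parameters are often the only unknowns in a hierarchical model that a Gibbs sampler cannot draw from a standard distribution. In gamma, Student's $t$, Dirichlet and negative binomial models, the obstacle is a factor $1/\{\Gamma(\xi)\}^m$, where $m$ is typically the sample size. Non-integer values of $m$ arise from tempered likelihoods and from the conjugate priors of Damsleth (1975).

One line of work treats the full conditional directly. Miller (2019) fitted a gamma density to it by an iterative scheme. Geweke (1993) and Raim (2022) developed samplers for the degrees of freedom of the $t$-distribution, and the generic method of Devroye (2012) applies to log-concave targets.

A second line restores conjugacy through latent variables. He et al.\ (2021) wrote the reciprocal gamma function as a normal mixture. Their identity is exact, but the latent variable is an infinite convolution, which is truncated in practice. The closest work to ours is Hamura, Irie and Sugasawa (2023), hereafter HIS. Their Theorem 1 states that, for $m\in\mathbb{N}$ and a constant $C_m$,
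\begin{equation}\label{eq:his}
\frac{1}{\{\Gamma(\xi)\}^m}=C_m\frac{\xi^{m-1/2}e^{m\xi}}{\xi^{m\xi}}\Big\{\prod_{j=2}^m\int_0^1\rho_j^{\xi+(j-1)/m-1}(1-\rho_j)^{(m-j+1)/m-1}d\rho_j\Big\}\,g(m\xi),
\end{equation}
where $g(t)=t^{t-1/2}e^{-t}/\Gamma(t)$. The remainder $g(m\xi)$ is handled by a Metropolis-Hastings (MH) step, which deteriorates when $m\xi$ is small. The $m-1$ beta variables become costly when $m$ is large. The extensions in the supplement of HIS flatten the remainder by adding further latent variables, but do not remove it.

Our strategy is to replace both the beta integrals and the remainder by one integral over the upper half-plane, with a closed-form nonnegative integrand. The existence of a mixing measure is not new. It follows from the logarithmic complete monotonicity of $\xi^\xi e^{-\xi}/\Gamma(1+\xi)$ (Ismail et al., 1986), and a density for $m=1$ appears in Belton (2007). What we add is an explicit form for all $m$ and an exact sampler of uniformly bounded cost. The form is modelled on the steepest descent representations of stable laws (Kanter, 1975; Zolotarev, 1986); related contours for L\'evy processes with completely monotone jumps are used by Kwa\'snicki (2019).

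To measure efficiency, we bound the $L^2$ convergence rate of the resulting chain over a class of priors that includes gamma and truncated gamma distributions. We then prove a matching lower bound for every augmentation under which the shape parameter is conditionally gamma.

Section \ref{sec:general} states the identity, the samplers and the efficiency results. Section \ref{sec:t} applies them to gamma and Student's $t$ models, and Section \ref{sec:dir} to the Dirichlet-multinomial model. Section \ref{sec:conclusion} lists what remains open. The proofs are collected in the Supplementary Material.

\section{Exact Data Augmentation}\label{sec:general}
\subsection{General ideas}
Let
\[
\Phi(z)=\log\Gamma(1+z)+z-z\log z,\qquad \Phi'(z)=\psi(1+z)-\log z,
\]
where $\psi$ is the digamma function and $\Phi$ is the branch that is holomorphic on $\mathbb{C}\setminus(-\infty,0]$ and real on $(0,\infty)$. On $\HH=\{z:\im z>0\}$, with Lebesgue measure $d^2z$, define
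\[
\sigma(z)=\frac{\im\Phi(z)}{\im z},\qquad \tau(z)=\Phi(z)-z\sigma(z),\qquad \omega(z)=\sigma(z)-\Phi'(z).
\]
The function $\tau$ is real, and $\sigma$ is positive by Lemma \ref{lem:phi}. None of these functions involves $m$ or $\xi$. Our main result is the following identity.

\begin{thm}\label{thm:identity}
For all real $m>0$ and all $\xi>0$,
\begin{equation}\label{eq:main}
\frac{1}{\{\Gamma(\xi)\}^m}=\frac{m^2}{\pi}\,\frac{\xi^{m}e^{m\xi}}{\xi^{m\xi}}\int_{\HH}|\omega(z)|^2e^{-m\tau(z)}e^{-\xi m\sigma(z)}\,d^2z .
\end{equation}
\end{thm}

Since $e^{-\Phi(\xi)}=\xi^{\xi-1}e^{-\xi}/\Gamma(\xi)$, the theorem says that
\begin{equation}\label{eq:pz}
p(z|\xi)=\frac{m^2}{\pi}|\omega(z)|^2e^{-mD(z)},\qquad D(z)=\tau(z)+\xi\sigma(z)-\Phi(\xi),
\end{equation}
is a probability density on $\HH$. The integrand of (\ref{eq:main}) links $\xi$ to $z$ only through the scalar $S=m\sigma(z)$. We write $\cS(m,\xi)$ for the distribution of $S$ under (\ref{eq:pz}). Applying the theorem at $\xi$ and at $\xi+t$ gives
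\begin{equation}\label{eq:laplace}
\E[e^{-tS}]=\exp[-m\{\Phi(\xi+t)-\Phi(\xi)\}],\qquad t\ge0 .
\end{equation}

Suppose that the full conditional of the shape parameter is
\begin{equation}\label{eq:target}
p(\xi)\propto\xi^{a-1}\ell(\xi)\Big\{\frac{\xi^\xi e^{-\xi}}{\Gamma(\xi)}\Big\}^m=\xi^{a+m-1}\ell(\xi)e^{-m\Phi(\xi)},
\end{equation}
where $a\ge0$ and $\ell$ may depend on the data and the other parameters. By Theorem \ref{thm:identity}, $p$ is the marginal of a density proportional to $\xi^{a+m-1}\ell(\xi)|\omega(z)|^2e^{-m\tau(z)-\xi m\sigma(z)}$. This yields a Gibbs sampler with no MH step.

\begin{algo}\label{algo:da}
Given the current $\xi$, proceed as follows.
\begin{itemize}
\item[-] Sample $S\sim\cS(m,\xi)$.
\item[-] Sample the new $\xi$ from the density proportional to $\xi^{a+m-1}\ell(\xi)e^{-S\xi}$. If $\ell(\xi)=e^{-b\xi}$, this is $\Ga(a+m,b+S)$.
\end{itemize}
\end{algo}

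The relation to (\ref{eq:his}) is simple. Because $g(t)=t^{1/2}e^{-\Phi(t)}$, for integer $m$ the variable $S$ is distributed as $\sum_{j=2}^m\log(1/\rho_j)+S'/m$. Here the $\rho_j$ are the beta variables of HIS, and $S'\sim\cS(1,m\xi)$ is independent of them. Thus $S$ absorbs the beta variables and the remainder together.

\subsection{Sampling the latent variable}
We give two exact samplers for $\cS(m,\xi)$. The first uses only elementary functions and standard distributions. Let $k(t)=1/t-1/(e^t-1)$.

\begin{algo}\label{algo:small}
For any $m>0$, generate $S$ as follows, with all draws independent.
\begin{itemize}
\item[-] Sample $G\sim\Ga(m/2,\xi+1/2)$ and $N\sim\mathrm{Po}(m)$.
\item[-] For $i=1,\dots,N$, form the candidate $T_i=2U_i/U_i'$ from standard uniform variables $U_i,U_i'$, and keep it with probability
\[
e^{-\xi T_i}\max\{4,T_i^2\}\,\frac{k(T_i)-e^{-T_i/2}/2}{T_i}.
\]
\item[-] Return $G$ plus the sum of the candidates that were kept.
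\end{itemize}
\end{algo}

The second draws from (\ref{eq:pz}) by rejection. Put $c_0=\xi(2\xi+1)$ and $c_1=3\xi+1$.

\begin{algo}\label{algo:large}
For $m\ge48$, repeat the following until a candidate is accepted.
\begin{itemize}
\item[-] Sample $G_1\sim\Ga(1/4,1)$, $G_2\sim\Ga(m/16-1/4,1)$ and $v\sim\mathrm{Beta}(1/4,1/2)$ independently.
\item[-] Set $q=G_1/G_2$ and form the candidate $z$ by
\[
r=\tfrac12\big\{c_1q+(c_1^2q^2+4c_0q)^{1/2}\big\},\qquad z=\xi+r\big\{2v-1+2i\sqrt{v(1-v)}\big\}.
\]
\item[-] Accept, and return $S=m\sigma(z)$, with probability
\[
\frac{c_0+c_1r}{2c_0+c_1r}\cdot\frac{r^2p(z|\xi)}{H(q,v)},\qquad\text{where } H(q,v)=\frac34\Big(\frac{3mq}{v}\Big)^{1/4}(1+q)^{-m/16}.
\]
\end{itemize}
\end{algo}

\begin{thm}\label{thm:cost}
For every $\xi>0$, Algorithms \ref{algo:small} and \ref{algo:large} return exact draws from $\cS(m,\xi)$. The expected number of candidates is $m$ for Algorithm \ref{algo:small} and less than $42$ for Algorithm \ref{algo:large}.
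\end{thm}

Switching between the two at $m=48$ therefore takes fewer than $48$ candidates on average, whatever the values of $m$ and $\xi$. As usual, we count a standard random variate or an evaluation of a special function as one operation. Each candidate in Algorithm \ref{algo:large} needs one complex value of $\log\Gamma$ and one of $\psi$. For general methods of generating sums in constant expected time, see Devroye (1988).

\subsection{Convergence rate and optimality}
The Markov operator of a data augmentation chain is self-adjoint and positive semidefinite (Liu et al., 1994). By its \emph{rate} we mean its norm on the mean-zero functions in $L^2(p)$, which is the supremum of all lag-one autocorrelations. Define
\[
\lambda(m,a)=\frac{\Gamma(m/2+\kappa)\,\Gamma(a+m-\kappa)}{\Gamma(m/2)\,\Gamma(a+m)},\qquad \kappa=\min\Big\{1,\frac a2+\frac m4\Big\}.
\]
When $2a+m\ge4$, this is simply $m/\{2(a+m-1)\}$.

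\begin{thm}\label{thm:rate}
Let $m>0$ and $a\ge0$, and let $\ell$ be log-concave on $(0,\infty)$ with $0<\int\ell<\infty$. Then the rate of Algorithm \ref{algo:da} is at most $\lambda(m,a)$. Moreover, $\lambda(m,a)<8/9$ in all cases, and $\lambda(m,a)\le1/2$ if $a\ge1$.
\end{thm}

The theorem covers gamma priors of any shape and their truncations to intervals. Since the bound is free of $\ell$, it carries over to models with other parameters. For each value of those parameters, the Dirichlet form of Algorithm \ref{algo:da} is at least $1-\lambda(m,a)$ times that of an independent draw from (\ref{eq:target}). Averaging shows that a random-scan Gibbs sampler retains at least this fraction of the spectral gap it would have with such ideal draws. This comparison is the one studied by Qin et al.\ (2023).

The sampler based on (\ref{eq:his}) has no uniform bound of this kind. With $\ell(\xi)=e^{-b\xi}$, its rate tends to one as $b\to\infty$; see Section \ref{sec:his}.

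Next we ask whether another augmentation could do better. Let $\ell(\xi)=e^{-b\xi}$ with $b>0$. A \emph{gamma augmentation} of (\ref{eq:target}) is any latent variable $Y$, of any dimension, such that $\xi\sim p$ and $\xi|Y\sim\Ga(A,B)$ for some functions $A,B$ of $Y$. Its chain alternates between $Y|\xi$ and $\xi|Y$. The construction may depend on $(m,a,b)$ in any way.

\begin{thm}\label{thm:optimal}
Let $m>0$ and $a\ge0$.
\begin{itemize}
\item[\rm(i)] Let $b>0$ and let $t<(a+m)/2$ be nonzero. Among all gamma augmentations, Algorithm \ref{algo:da} minimizes the lag-one autocorrelation of $\xi^{-t}$. Any minimizer has $A=a+m$ almost surely, and its $(\xi,B)$ is distributed as $(\xi,b+S)$.
\item[\rm(ii)] Choose any gamma augmentation for each $b>0$. Then the lower limit of the rates as $b\to0$ is at least $\lambda(m,a)$.
\end{itemize}
\end{thm}

Taking $t=-1$ in (i) shows that Algorithm \ref{algo:da} gives the smallest autocorrelation for $\xi$ itself, for every data set. Part (ii) and Theorem \ref{thm:rate} together give
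\[
\min_{\text{gamma augmentations}}\ \sup_{b>0}\ (\text{rate})=\lambda(m,a),
\]
and the minimum is attained by Algorithm \ref{algo:da}. Since $\lambda(m,a)\to1/2$ as $m\to\infty$, no gamma augmentation gives nearly independent draws uniformly in the data. The constant $8/9$ is also sharp, because $\lambda(m,0)\to8/9$ as $m\to0$.

\subsection{PTN data augmentation}
In some models the factor $\xi^{m\xi}$ in (\ref{eq:target}) is absent. The density $\xi^{a-1}e^{-b\xi}/\{\Gamma(\xi)\}^m$ decays faster than every exponential, so it is not a mixture of gamma densities. Here we use the device of Lemma 1 of HIS, namely
\[
\int_0^\infty w^{m\xi-1}e^{-wm\xi^2}dw=\frac{\Gamma(m\xi)}{(m\xi^2)^{m\xi}}.
\]
It gives
\begin{equation}\label{eq:ptn}
\frac{1}{\{\Gamma(\xi)\}^m}=m\,\xi^{m+1}e^{2m\xi}\,e^{-m\Phi(\xi)}\,e^{-\Phi(m\xi)}\int_0^\infty w^{m\xi-1}e^{-wm\xi^2}dw .
\end{equation}
Theorem \ref{thm:identity} applies to both $e^{-m\Phi(\xi)}$ and $e^{-\Phi(m\xi)}$. We obtain an exact augmentation with three conditionally independent variables,
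\[
S\sim\cS(m,\xi),\qquad S'\sim\cS(1,m\xi),\qquad w\sim\Ga(m\xi,m\xi^2).
\]
Under a gamma prior, $\xi$ is then conditionally power truncated normal (He et al., 2021). We write $\mathrm{PTN}(c,a,b)$ for the density proportional to $\xi^{c-1}e^{-a\xi^2+b\xi}$.

\section{The Gamma and Student's $t$-Distributions}\label{sec:t}
Let $x_1,\dots,x_n\sim\Ga(\alpha,\beta)$ with independent priors $\alpha\sim\Ga(a,b)$ and $\beta\sim\Ga(c,d)$. As in HIS, set $\gamma=\beta/\alpha$. The full conditional of $\alpha$ given $\gamma$ has the form (\ref{eq:target}), with $m=n$, with $a+c$ in place of $a$, and with $\ell(\alpha)=e^{-b'\alpha}$, where
\[
b'=b+d\gamma+\sum_{i=1}^n\{\gamma x_i-\log(\gamma x_i)-1\}>0 .
\]

\begin{algo}
One iteration for the gamma model consists of the following steps.
\begin{itemize}
\item[-] Sample $\gamma\sim\Ga\big(n\alpha+c,\ \alpha(\sum_ix_i+d)\big)$.
\item[-] Sample $S\sim\cS(n,\alpha)$.
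\item[-] Sample $\alpha\sim\Ga(a+c+n,\ b'+S)$.
\end{itemize}
\end{algo}

Once $\sum_ix_i$ and $\sum_i\log x_i$ are stored, the expected cost of an iteration is bounded in $n$.

For Student's $t$-distribution with $2\alpha$ degrees of freedom, let $w_i\sim\Ga(\alpha,\alpha)$, $i=1,\dots,n$, be the usual mixing variables, and let $\alpha\sim\Ga(a,b)$. The location, the scale and the $w_i$ keep their standard updates. We then draw $S\sim\cS(n,\alpha)$ and
\[
\alpha\sim\Ga\Big(a+n,\ b+\sum_{i=1}^n(w_i-\log w_i-1)+S\Big).
\]
A truncated prior merely truncates this last draw. Theorem \ref{thm:rate} applies to the update of $\alpha$ in all of these cases.

\section{The Dirichlet-Multinomial Distribution}\label{sec:dir}
For $i=1,\dots,n$, let the count vector $x_i$ be multinomial with probabilities $p_i\sim\mathrm{Dir}(\alpha_0,\dots,\alpha_L)$, and let $\alpha_l\sim\Ga(a,b)$ independently. Each factor $\Gamma(\sum_l\alpha_l)$ is represented by Euler's integral with a variable $y_i$. The $\alpha_l$ are then conditionally independent, with densities proportional to $\alpha_l^{a-1}e^{-b\alpha_l}\prod_i(y_ip_{i,l})^{\alpha_l}/\{\Gamma(\alpha_l)\}^n$, and (\ref{eq:ptn}) applies.

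\begin{algo}
One iteration for the Dirichlet-multinomial model consists of the following steps.
\begin{itemize}
\item[-] For each $i$, sample $p_i\sim\mathrm{Dir}(x_i+\alpha)$ and $y_i\sim\Ga(\sum_l\alpha_l,1)$.
\item[-] For each $l$, sample $S_l\sim\cS(n,\alpha_l)$, $S_l'\sim\cS(1,n\alpha_l)$ and $w_l\sim\Ga(n\alpha_l,n\alpha_l^2)$.
\item[-] For each $l$, sample $\alpha_l\sim\mathrm{PTN}(a+n+1,nw_l,b_l)$, where
\[
b_l=\sum_{i=1}^n\log(y_ip_{i,l})+2n+n\log w_l-S_l-nS_l'-b .
\]
\end{itemize}
\end{algo}

The $(n-1)(L+1)$ beta variables of HIS are replaced by $2(L+1)$ scalars, and the MH step disappears.

\section{Concluding Remarks}\label{sec:conclusion}
Theorems \ref{thm:identity} and \ref{thm:cost} remove the integer restriction, the remainder and the linear cost from (\ref{eq:his}). Theorems \ref{thm:rate} and \ref{thm:optimal} show that the resulting sampler is minimax among gamma augmentations.

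The optimality concerns that class only. Direct rejection samplers lie outside it. So does the sampler of HIS, which can mix faster than ours when $m$ is small and $\xi$ is large. For a fixed $b$, we have proved optimality for the autocorrelations of powers of $\xi$, and we do not know whether it extends to the rate. We have no rate bound for the PTN version. Finally, the constant in Theorem \ref{thm:cost} has not been optimized and we report no timing experiments, so the fastest switching point in practice may be well above $m=48$.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
Belton, A.~C.~R. (2007). On the path structure of a semimartingale arising from monotone probability theory. arXiv:0709.3788.

Chen, M.-F. (1994). Optimal Markovian couplings and applications. \emph{Acta Math. Sinica (N.S.)} 10, 260--275.

Damsleth, E. (1975). Conjugate classes for gamma distributions. \emph{Scand. J. Statist.} 2, 80--84.

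Devroye, L. (1988). Generating sums in constant average time. \emph{Proc. Winter Simulation Conference}.

Devroye, L. (2012). A note on generating random variables with log-concave densities. \emph{Statist. Probab. Lett.} 82, 1035--1039.

Geweke, J. (1993). Bayesian treatment of the independent Student-$t$ linear model. \emph{J. Appl. Econometrics} 8, S19--S40.

Hairer, M., Stuart, A.~M. and Vollmer, S.~J. (2014). Spectral gaps for a Metropolis-Hastings algorithm in infinite dimensions. \emph{Ann. Appl. Probab.} 24, 2455--2490.

Hamura, Y., Irie, K. and Sugasawa, S. (2023). On data augmentation for models involving reciprocal gamma functions. \emph{J. Comput. Graph. Statist.} 32, 908--916. arXiv:2203.01704.

Hasebe, T. and Kuznetsov, A. (2014). On free stable distributions. \emph{Electron. Commun. Probab.} 19.

He, J., Polson, N. and Xu, J. (2021). Bayesian inference for gamma models. arXiv:2106.01906.

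Ismail, M.~E.~H., Lorch, L. and Muldoon, M.~E. (1986). Completely monotonic functions associated with the gamma function and its $q$-analogues. \emph{J. Math. Anal. Appl.} 116, 1--9.

Kanter, M. (1975). Stable densities under change of scale and total variation inequalities. \emph{Ann. Probab.} 3, 697--707.

Kwa\'snicki, M. (2019). Fluctuation theory for L\'evy processes with completely monotone jumps. \emph{Electron. J. Probab.} 24.

Liu, J.~S., Wong, W.~H. and Kong, A. (1994). Covariance structure of the Gibbs sampler with applications to the comparisons of estimators and augmentation schemes. \emph{Biometrika} 81, 27--40.

Miller, J.~W. (2019). Fast and accurate approximation of the full conditional for gamma shape parameters. \emph{J. Comput. Graph. Statist.} 28, 476--480.

Qin, Q., Ju, N. and Wang, G. (2023). Spectral gap bounds for reversible hybrid Gibbs chains. arXiv:2312.12782.

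Raim, A.~M. (2022). Direct sampling with a step function. arXiv:2203.15852.

Zolotarev, V.~M. (1986). \emph{One-Dimensional Stable Distributions}. American Mathematical Society.
\par}

\newpage
\setcounter{equation}{0}\renewcommand{\theequation}{S\arabic{equation}}
\setcounter{section}{0}\renewcommand{\thesection}{S\arabic{section}}
\setcounter{lem}{0}\renewcommand{\thelem}{S\arabic{lem}}
\begin{center}{\Large\bf Supplementary Material}\end{center}

Section \ref{sec:lemmas} contains two lemmas on $\Phi$. The next four sections prove Theorems \ref{thm:identity}--\ref{thm:optimal} in order, and Section \ref{sec:his} treats the sampler based on (\ref{eq:his}). We use Stirling's bounds in the form
\begin{equation}\label{eq:stirling}
(2\pi)^{-1/2}e^{-1/(12t)}<g(t)<(2\pi)^{-1/2},\qquad t>0.
\end{equation}

\section{Lemmas}\label{sec:lemmas}
The first lemma collects classical facts. Let $\{u\}$ denote the fractional part of $u$.

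\begin{lem}\label{lem:phi}
For $\xi>0$ and $z\in\mathbb{C}\setminus(-\infty,0]$,
\begin{equation}\label{eq:rep}
\Phi(\xi)=\int_0^\infty(1-e^{-\xi t})\frac{k(t)}{t}\,dt,\qquad \Phi(z)=\int_0^\infty\Big(\frac1u-\frac1{u+z}\Big)\{u\}\,du .
\end{equation}
In particular, $\sigma(z)=\int_0^\infty|u+z|^{-2}\{u\}\,du>0$ on $\HH$. The function $k$ is decreasing, and for $t>0$,
\begin{equation}\label{eq:kbounds}
\frac{e^{-t/2}}{2}\le k(t)\le\min\Big\{\frac12,\frac1t\Big\},\qquad \frac1{t(2t+1)}\le-\Phi''(t)\le\frac1{t(t+1)} .
\end{equation}
\end{lem}

\noindent{\bf Proof.}
Binet's formula reads $\psi(1+\xi)-\log\xi=\int_0^\infty e^{-\xi t}k(t)dt$. Integrating it and using $\Phi(0+)=0$ gives the first representation. Summing over unit intervals gives $\int_0^\infty e^{-ut}\{u\}du=k(t)/t$. The second representation follows by Tonelli's theorem and analytic continuation.

The number $k(t)$ is the mean of the density proportional to $e^{-tx}$ on $[0,1]$, so it decreases from $1/2$. Clearly $k(t)\le1/t$. From $e^t-1\ge t+t^2/2$ we get $k(t)\ge1/(2+t)\ge e^{-t/2}/2$. Finally, $-\Phi''(t)=1/t-\sum_{j\ge1}(t+j)^{-2}$. Comparison with the telescoping series $\sum_j1/\{(t+j)(t+j+1)\}$ and $\sum_j1/\{(t+j)^2-1/4\}$ places the sum between $1/(t+1)$ and $1/(t+1/2)$. \hfill$\Box$

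\begin{lem}\label{lem:D}
Fix $\xi>0$. For $z\in\HH$, write $z-\xi=re^{i\theta}$ with $0<\theta<\pi$, and put $v=\cos^2(\theta/2)$ and $q=r^2/(c_0+c_1r)$. Then
\begin{equation}\label{eq:Dw}
D(z)=r^2\int_0^\infty\frac{\{u\}\,du}{(u+\xi)|u+z|^2},\qquad \omega(z)=2i\,(\im z)\int_0^\infty\frac{\{u\}\,du}{(u+z)|u+z|^2},
\end{equation}
and
\begin{equation}\label{eq:Dbounds}
|\omega(z)|\le\frac{2D(z)}{r},\qquad \frac12\log(1+q)\le D(z)\le\frac{3q}{v}.
\end{equation}
\end{lem}

\noindent{\bf Proof.}
We have $D=\Phi(z)-\Phi(\xi)-(z-\xi)\sigma$. Substituting (\ref{eq:rep}) here and in $\omega=\sigma-\Phi'$ gives (\ref{eq:Dw}). Put $\eta=u+\xi$, so that $u+z=\eta+re^{i\theta}$. Then $|u+z|\ge\eta\sin\theta$ and $\im z=r\sin\theta$, which proves the bound on $\omega$.

Next, $|u+z|^2=(\eta+r)^2-4\eta r\sin^2(\theta/2)$ lies between $v(\eta+r)^2$ and $(\eta+r)^2$. Hence $D_0\le D\le D_0/v$, where
\[
D_0=r^2\int_0^\infty\frac{\{u\}\,du}{\eta(\eta+r)^2}=-\int_0^rt\,\Phi''(\xi+t)\,dt .
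\]
The last equality follows by differentiating in $r$. By (\ref{eq:kbounds}) and $\log(1+x)\ge2x/(2+x)$ for $x\ge0$,
\[
D_0\le\frac1{\xi+1}\int_0^r\frac{t\,dt}{\xi+t}\le\frac{r^2}{(\xi+1)(2\xi+r)}\le3q .
\]
For the lower bound, (\ref{eq:kbounds}) gives
\[
\frac{dD_0}{dr}\ge\frac{r}{c_0+(4\xi+1)r+2r^2},\qquad\text{while}\qquad
\frac{d}{dr}\,\frac{\log(1+q)}{2}=\frac{r(2c_0+c_1r)}{2(c_0+c_1r)(c_0+c_1r+r^2)} .
\]
The first fraction is at least the second, because
\[
2(c_0+c_1r)(c_0+c_1r+r^2)-(2c_0+c_1r)\{c_0+(4\xi+1)r+2r^2\}=(\xi+1)(2\xi+1)\,r(\xi+r).
\]
Both $D_0$ and $q$ vanish at $r=0$, so $D_0\ge\frac12\log(1+q)$. \hfill$\Box$

\section{Proof of Theorem \ref{thm:identity}}
Fix $\xi>0$ and write $z=x+iy$ and $\zeta=z-\xi=re^{i\theta}$. We show that
\begin{equation}\label{eq:push}
\int_\HH h(D)|\omega|^2d^2z=\pi\int_0^\infty s\,h(s)\,ds
\end{equation}
for all measurable $h\ge0$. The choice $h(s)=m^2e^{-ms}/\pi$ then shows that (\ref{eq:pz}) integrates to one, which is the theorem. Since $D>0$ on $\HH$, it suffices to take $h$ smooth with compact support in $(0,\infty)$.

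Differentiating $\zeta\sigma+D=\Phi(z)-\Phi(\xi)$ gives
\begin{equation}\label{eq:forms}
\zeta\,d\sigma+dD=-\omega\,dz .
\end{equation}
The imaginary and real parts are $y\,d\sigma=-\im(\omega\,dz)$ and $dD=-\re(\omega\,dz)-(x-\xi)d\sigma$. Therefore
\[
y\,dD\wedge d\sigma=\re(\omega\,dz)\wedge\im(\omega\,dz)=|\omega|^2dx\wedge dy .
\]
Taking the wedge product of (\ref{eq:forms}) with $dz/\zeta$, and then the imaginary part, gives $dD\wedge d\theta=dy\wedge d\sigma$.

Let $f(t)=\int_t^\infty(s-t)h(s)ds$, so that $f''=h$, and consider the one-form
\[
\Omega=f'(D)\,y\,d\sigma-f(D)\,d\theta .
\]
The last two identities give $d\Omega=h(D)|\omega|^2dx\wedge dy$. By the lower bound on $D$ in (\ref{eq:Dbounds}), $\Omega$ vanishes outside a bounded set. Stokes' theorem on $\{y>\varepsilon\}$ yields
\begin{equation}\label{eq:stokes}
\int_{y>\varepsilon}h(D)|\omega|^2d^2z=\int_{\mathbb{R}}\frac{\varepsilon f(D)}{(x-\xi)^2+\varepsilon^2}\,dx-\int_{\mathbb{R}}f'(D)\,\im\omega\,dx,
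\end{equation}
where the integrands on the right are evaluated at $x+i\varepsilon$.

Let $\varepsilon\to0$. By (\ref{eq:Dw}), $D\to0$ as $z\to\xi$. As $f$ is bounded and continuous, the first integral on the right tends to $\pi f(0)$.

The second integrand is supported in a fixed bounded interval and is uniformly bounded. Indeed, for $r\le\xi/2$ this follows from (\ref{eq:Dw}), and for $r>\xi/2$ it follows from $|\omega|\le2D/r$, since $f'(D)=0$ for large $D$. If $x>0$, then $\omega(x+i\varepsilon)\to0$ by (\ref{eq:Dw}). If $x<0$ is not an integer, then $D(x+i\varepsilon)\to\infty$ by (\ref{eq:Dw}) and monotone convergence, so $f'(D)$ is eventually zero. By dominated convergence, the second integral tends to zero.

Thus (\ref{eq:stokes}) tends to $\pi f(0)$, which proves (\ref{eq:push}). \hfill$\Box$

\medskip
Identity (\ref{eq:push}) says that $mD\sim\Ga(2,1)$ under (\ref{eq:pz}). A $\Ga(2,1)$ variable plays a similar role in the factorization of stable laws through free stable laws (Hasebe and Kuznetsov, 2014).

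\section{Proof of Theorem \ref{thm:cost}}
By (\ref{eq:laplace}) and (\ref{eq:rep}), $\cS(m,\xi)$ is infinitely divisible with no drift and with L\'evy density
\begin{equation}\label{eq:levy}
me^{-\xi t}\frac{k(t)}{t}=\frac{m}{2}\,\frac{e^{-(\xi+1/2)t}}{t}+me^{-\xi t}\delta(t),\qquad \delta(t)=\frac{k(t)-e^{-t/2}/2}{t}.
\end{equation}
The first term is the L\'evy density of $\Ga(m/2,\xi+1/2)$. By (\ref{eq:kbounds}) and $1-e^{-t/2}\le t/2$, we have $0\le\delta(t)\le\min\{1/4,t^{-2}\}$. This upper bound is the density of $2U/U'$. Hence the candidates kept in Algorithm \ref{algo:small} form a Poisson process with intensity $me^{-\xi t}\delta(t)$. The algorithm is exact, and $\E[N]=m$.

For Algorithm \ref{algo:large}, the coordinates $(q,v)$ of Lemma \ref{lem:D} map $\HH$ bijectively onto $(0,\infty)\times(0,1)$, and the algorithm computes the inverse map. In these coordinates,
\[
d^2z=r^2J\,\frac{dq}{q}\,\frac{dv}{\sqrt{v(1-v)}},\qquad J=\frac{c_0+c_1r}{2c_0+c_1r}\le1 .
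\]
Put $s=mD$. We use (\ref{eq:Dbounds}), the inequality $se^{-s/2}\le2/e$, and $(4/\pi)(2/e)^{7/4}<3/4$ to get
\[
Jr^2p(z|\xi)\le\frac4\pi s^2e^{-s}\le\frac34s^{1/4}e^{-s/8}\le H(q,v).
\]
The proposal density of $(q,v)$ is proportional to $H(q,v)/\{q\sqrt{v(1-v)}\}$. So Algorithm \ref{algo:large} is a valid rejection sampler for (\ref{eq:pz}). Its expected number of candidates is the mass of the envelope,
\[
M=\frac34(3m)^{1/4}\,B\Big(\frac14,\frac12\Big)\,\Gamma\Big(\frac14\Big)\,\frac{\Gamma(m/16-1/4)}{\Gamma(m/16)} .
\]
Log-convexity gives $\Gamma(x-1/4)/\Gamma(x)\le(x-1)^{-1/4}$ for $x>1$. For $m\ge48$, therefore,
\[
M\le\frac34\,B\Big(\frac14,\frac12\Big)\Gamma\Big(\frac14\Big)\Big(\frac{48m}{m-16}\Big)^{1/4}\le0.75\times5.245\times3.626\times2.913<42 .
\]
\hfill$\Box$

\section{Proof of Theorem \ref{thm:rate}}
We show that both steps of Algorithm \ref{algo:da} are Lipschitz in the variable $1/\xi$ under quantile coupling. For $0<u<1$, let $\gamma_c(u)$ be the $u$-quantile of $\Ga(c,1)$.

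\begin{lem}\label{lem:step1}
Let $Q_\xi$ be the $u$-quantile of $\cS(m,\xi)$. Then $|Q_\xi-Q_{\xi'}|\le\gamma_{m/2}(u)\,|1/\xi-1/\xi'|$.
\end{lem}

\noindent{\bf Proof.}
Increasing a L\'evy density on $(0,\infty)$ adds an independent nonnegative variable, and so increases every quantile. The density (\ref{eq:levy}) decreases in $\xi$, so $Q_\xi$ is nonincreasing in $\xi$. The L\'evy density of $\xi S$ is $me^{-t}k(t/\xi)/t$, which increases in $\xi$ and is at most $me^{-t}/(2t)$. Thus $\xi Q_\xi$ is nondecreasing and at most $\gamma_{m/2}(u)$. For $\xi<\xi'$,
\[
0\le Q_\xi-Q_{\xi'}\le\Big(\frac1\xi-\frac1{\xi'}\Big)\xi'Q_{\xi'}\le\Big(\frac1\xi-\frac1{\xi'}\Big)\gamma_{m/2}(u).
\]
\hfill$\Box$

\begin{lem}\label{lem:step2}
For $s>0$, let $x_s$ be the $u$-quantile of the density $f_s(x)\propto x^{a+m-1}\ell(x)e^{-sx}$. Then $|1/x_s-1/x_{s'}|\le|s-s'|/\gamma_{a+m}(u)$.
\end{lem}

\noindent{\bf Proof.}
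Let $X\sim f_s$ have distribution function $F_s$, and write $x=x_s$. The density $f_s$ is positive and continuous inside its support, and $\partial_sF_s(x)=\Cov(X,1\{X>x\})$. The implicit function theorem gives
\begin{equation}\label{eq:deriv}
\frac{d}{ds}\frac1{x_s}=\frac{C}{x^2f_s(x)},\qquad C=\Cov(X,1\{X>x\})=(1-u)\int_0^xF_s+u\int_x^\infty(1-F_s)\ge0 .
\end{equation}

Let $\tilde f$ and $\tilde F$ be the density and distribution function of $\Ga(a+m,\beta)$, where $\beta=\gamma_{a+m}(u)/x$. Then $\tilde F(x)=u$. The ratio $f_s/\tilde f$ is log-concave, so $\{f_s\ge\tilde f\}$ is an interval, with endpoints $x_1\le x_2$ in $[0,\infty]$. The difference $F_s-\tilde F$ vanishes at $0$ and $\infty$. It is therefore negative on $(0,x_1]$, nondecreasing on $[x_1,x_2]$, and positive on $[x_2,\infty)$. Since it vanishes at $x$, we have $x_1<x<x_2$. Consequently,
\[
f_s(x)\ge\tilde f(x),\qquad F_s\le\tilde F\ \text{ on }(0,x),\qquad F_s\ge\tilde F\ \text{ on }(x,\infty).
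\]
By the formula in (\ref{eq:deriv}), $C$ is at most the corresponding covariance under $\tilde f$, which equals
\[
\int_x^\infty\Big(t-\frac{a+m}{\beta}\Big)\tilde f(t)\,dt=\frac{x\tilde f(x)}{\beta}.
\]
Hence the derivative in (\ref{eq:deriv}) lies between $0$ and $1/(\beta x)=1/\gamma_{a+m}(u)$. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{thm:rate}.}
Run one iteration from $\xi$ and from $\xi'$ by inversion, using the same two independent uniform variables. By Lemmas \ref{lem:step1} and \ref{lem:step2}, the new states satisfy
\[
|1/\xi_1-1/\xi_1'|\le(G/G')\,|1/\xi-1/\xi'|,
\]
where $G\sim\Ga(m/2,1)$ and $G'\sim\Ga(a+m,1)$ are independent. Also $\E[(G/G')^\kappa]=\lambda$, where $\lambda=\lambda(m,a)$.

The passage from contraction to a spectral bound is standard (Chen, 1994; Hairer et al., 2014), and we include it. Let $K$ be the Markov operator. Let $f$ be bounded with mean zero and $|f(\xi)-f(\xi')|\le L|1/\xi-1/\xi'|^\kappa$. Such functions are dense among the mean-zero functions in $L^2(p)$. By the coupling, $K^nf$ satisfies the same inequality with constant $L\lambda^n$. Since $K^nf$ has mean zero,
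\[
\langle f,K^nf\rangle\le\|f\|_\infty L\lambda^n\,\E|1/\xi-1/\xi'|^\kappa
\]
for independent $\xi,\xi'\sim p$. The expectation is finite because $\ell$ is bounded and $\kappa<a+m$. If $\|f\|_2=1$, Jensen's inequality for the spectral measure of $f$ gives $\langle f,Kf\rangle^n\le\langle f,K^nf\rangle$. Letting $n\to\infty$ yields $\langle f,Kf\rangle\le\lambda$, so the rate is at most $\lambda$.

It remains to bound $\lambda$. The function $t\mapsto\Gamma(m/2+t)\Gamma(a+m-t)$ is log-convex and symmetric about $a/2+m/4$. Hence $\lambda=\min_{0\le t\le1}\E[(G/G')^t]$, which is nonincreasing in $a$. For $a\ge1$, taking $t=1$ gives $\lambda\le m/\{2(a+m-1)\}\le1/2$. For $m\ge4$, we have $\lambda(m,0)=m/\{2(m-1)\}\le2/3$. For $m<4$, strict log-convexity gives
\[
\lambda(m,0)=\frac{\Gamma(3m/4)^2}{\Gamma(m/2)\Gamma(m)}=\frac89\cdot\frac{\Gamma(1+3m/4)^2}{\Gamma(1+m/2)\Gamma(1+m)}<\frac89 .
\]
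\hfill$\Box$

\section{Proof of Theorem \ref{thm:optimal}}
Since $0<e^{-m\Phi}\le1$, we have $\E[\xi^{-t}]<\infty$ for every $t<a+m$. The conditional moments given $Y$ are then almost surely finite. This forces $A\ge a+m$ almost surely, for every gamma augmentation.

Let $t\ne0$ with $2t<a+m$. The gamma moments give
\[
(\E[\xi^{-t}|Y])^2=\chi_t(A)\,\E[\xi^{-2t}|Y],\qquad \chi_t(A)=\frac{\Gamma(A-t)^2}{\Gamma(A)\Gamma(A-2t)} .
\]
The function $\chi_t$ is strictly increasing, because $\psi$ is strictly concave. The lag-one autocorrelation of $\xi^{-t}$ is therefore
\begin{equation}\label{eq:auto}
\frac{\Var(\E[\xi^{-t}|Y])}{\Var(\xi^{-t})}\ge\frac{\chi_t(a+m)-R}{1-R},\qquad R=\frac{(\E[\xi^{-t}])^2}{\E[\xi^{-2t}]},
\end{equation}
with equality if and only if $A=a+m$ almost surely. The right side depends only on $p$, and Algorithm \ref{algo:da} attains it. In the case of equality,
\[
p(\xi)=\frac{\xi^{a+m-1}}{\Gamma(a+m)}\,\E_B[B^{a+m}e^{-B\xi}],\qquad\xi>0,
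\]
where the expectation is over the marginal law of $B$. By uniqueness of Laplace transforms, this determines the law of $B$, and hence that of $(\xi,B)$. This proves (i).

For (ii), put $a_*=a+m/2$. The density of $b\xi$ at $x$ is proportional to $x^{a_*-1}e^{-x}g(x/b)^m$. By (\ref{eq:stirling}) and dominated convergence, $R\to\chi_t(a_*)$ as $b\to0$, provided that $0<2t<a_*$. By (\ref{eq:auto}), the lower limit of the rates is at least
\begin{equation}\label{eq:lower}
\frac{\chi_t(a+m)-\chi_t(a_*)}{1-\chi_t(a_*)}\qquad\text{for all }0<t<a_*/2 .
\end{equation}
If $a_*>2$, take $t=1$. Since $\chi_1(A)=(A-2)/(A-1)$, the bound (\ref{eq:lower}) equals $m/\{2(a+m-1)\}=\lambda(m,a)$. If $a_*\le2$, let $t\uparrow a_*/2=\kappa$. Then $\chi_t(a_*)\to0$, and (\ref{eq:lower}) tends to
\[
\frac{\Gamma(a+m-\kappa)^2}{\Gamma(a+m)\Gamma(m/2)}=\lambda(m,a),
\]
because $a+m-\kappa=m/2+\kappa$. \hfill$\Box$

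\section{The rate of the sampler based on (\ref{eq:his})}\label{sec:his}
Fix $m\in\mathbb{N}$ and $a\ge0$, and let $\ell(\xi)=e^{-b\xi}$. The sampler of HIS draws the $\rho_j$, proposes
\[
\xi^*\sim\Ga\Big(a+m-\frac12,\ b+\sum_{j=2}^m\log\frac1{\rho_j}\Big),
\]
and accepts with probability $\min\{1,g(m\xi^*)/g(m\xi)\}$. Since $\Phi\ge0$, we have $g(t)\le t^{1/2}$. Together with (\ref{eq:stirling}), this bounds the probability of moving from any $\xi\ge1$ by
\[
(2\pi)^{1/2}e^{1/12}\,\E[(m\xi^*)^{1/2}]\le e^{1/12}\{2\pi m(a+m)/b\}^{1/2}.
\]
The lag-one autocorrelation of $1\{\xi\ge1\}$ equals $1-\Pr(\xi_1<1\,|\,\xi_0\ge1)/\Pr(\xi_0<1)$, where $\xi_0,\xi_1$ are consecutive stationary states. As $b\to\infty$, the numerator tends to zero by the bound above and the denominator tends to one. Hence the rate tends to one.

\end{document}
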